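\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\di}{{\rm dist}}
\newcommand{\Aff}{{\rm Aff}}

\title{Approximate Conjugacy in Measure: an Elementary Proof
\thanks{Subject Classification: Primary 37B05 and 37A55.
Key Words: Minimal Homeomorphisms, Approximate Conjugacy, Rohlin Towers.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\af$ and $\bt$ be minimal homeomorphisms of an infinite compact metric space $X$.
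H.~Lin proved that $\af$ and $\bt$ are approximately conjugate uniformly in measure exactly when their
simplices of invariant measures are affinely homeomorphic, provided that $X$ is finite dimensional and
that the $K_0$-groups of both crossed products have dense tracial range. We give a short proof, based on
a pair of Borel Rohlin towers and a pair of partitions of unity, which needs neither hypothesis.
\end{abstract}

\section{Introduction}

Let $\af$ and $\bt$ be minimal homeomorphisms of an infinite compact metric space $X$, with crossed
products $A_\af$ and $A_\bt$ and with sets of invariant probability measures $T_\af$ and $T_\bt$.
Several relations between $\af$ and $\bt$ can be read from these objects. J.~Tomiyama (\cite{T}) treated
flip conjugacy, and T.~Giordano, I.~Putnam and C.~Skau (\cite{GPS}) treated orbit equivalence on the
Cantor set. Approximate forms of conjugacy are studied in \cite{LM}, \cite{M}, \cite{LF} and \cite{LLW},
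and orbit equivalence with respect to all invariant measures at once in \cite{EN}.

This paper concerns uniform approximate conjugacy in measure, which was introduced by H.~Lin in \cite{L}.
It asks for Borel isomorphisms $\gm_n$ of $X$ with three properties (see \ref{Dapp}). They intertwine
$\af$ and $\bt$ asymptotically in measure, they are bicontinuous on increasingly dense open sets, and they
induce an affine homeomorphism $r:T_\bt\to T_\af$. The main theorem of \cite{L} (Theorem 5.6 there) states
that such maps exist if and only if $T_\af$ and $T_\bt$ are affinely homeomorphic. It assumes that $X$ has
finite covering dimension and that, for each crossed product, the image of $K_0$ is dense in the continuous
affine functions on the traces. By a theorem of Lin and N.~C.~Phillips (\cite{LP}), both algebras then have
tracial rank zero. The proof in \cite{L}, the only one known to us, maps them almost multiplicatively into
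a common finite dimensional algebra. It then uses the small boundary property, a series of perturbation
lemmas and the marriage lemma to arrange the resulting point evaluations along open Rohlin towers.

We prove the theorem directly, for all $X$, $\af$ and $\bt$ as above (Theorem \ref{MT}). The point is that
the three properties can be arranged on three disjoint parts of $X$. The map $r$ is required to be induced
through finitely supported measures, so this requirement involves $\gm_n$ only on a finite set $S$. We take
for $S$ a square array $(x_{ij})$ and let $\gm_n$ transpose it. The weight of $x_{ij}$ is
$\int f_ig_j\,d\mu$, where $\{f_i\}$ and $\{g_j\}$ are partitions of unity. On the rest of a small
neighborhood $U$ of $S$ we let $\gm_n$ be the identity, which gives the continuity. Outside $U$ we match
two Rohlin towers. These need only be Borel, and any Borel isomorphism of their bases will do. Apart from
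basic functional analysis, the construction uses only the Borel isomorphism theorem.

The tower part of the argument is classical. Lemma \ref{Ltower} is the usual skyscraper proof of the Rohlin
lemma; for a Borel version that is uniform over invariant measures, see E.~Glasner and B.~Weiss
(\cite{GW}, Proposition 7.9). Matching towers level by level goes back to the conjugacy lemma of P.~Halmos
(\cite{H}). It is done in \cite{BDM} and in \cite{L} as it is here, with the top levels absorbing what is
left over. Lemma \ref{Lavg} is the standard argument of Krylov and Bogolyubov. Our contribution is the
separation of the three requirements and the weighted array, which together replace all the $C^*$-algebra
theory and dimension theory in \cite{L}.

Notation and standard facts are collected in Section 2. Section 3 constructs the towers and Section 4 the
partitions of unity. Section 5 recalls Lin's definition and proves the theorem. Section 6, on which that
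proof does not depend, recovers Lin's corollary for the Cantor set and shows that the $\gm_n$ can be made to
induce $r$ even in total variation.

\section{Preliminaries}

Throughout, $X$ is an infinite compact metric space and $\af,\bt$ are minimal homeomorphisms of $X$.

\begin{NN}\label{P1}
(1) We write $\mu(f)=\int f\,d\mu$, $\dt_x$ for the point mass at $x$, and $\gm_*\mu$ for the image of
$\mu$ under a Borel map $\gm$. Sets of measures carry the weak* topology, in which $T_\af$ and $T_\bt$ are
nonempty compact convex sets. A {\it partition of unity} is a finite family of nonnegative continuous
functions on $X$ with sum $1$.

(2) By minimality every forward orbit is dense, and there are no periodic points. Hence $X$ has no isolated
points, and every invariant probability measure is atomless and has full support.
\end{NN}

\begin{NN}\label{P2}
(3) For a compact convex set $T$, let $\Aff(T)$ be the ordered space of continuous affine maps $T\to\R$.
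If $b\in\Aff(T_\bt)$ and $\dt>0$, there is $h\in C(X,\R)$ with
\begin{equation}\label{eHB}
b(\mu)<\mu(h)<b(\mu)+\dt\quad\text{for all }\mu\in T_\bt.
\end{equation}
Indeed, the graphs of $b$ and $b+\dt$ are disjoint compact convex subsets of $C(X,\R)^*\times\R$. The
Hahn--Banach theorem gives $g\in C(X,\R)$ and $c,s\in\R$ with
$c\,b(\mu)-\mu(g)<s<c\,(b(\mu)+\dt)-\mu(g)$ on $T_\bt$. Then $c>0$, and we take $h=(g+s)/c$.

(4) The following standard identifications serve only to state the theorem in the form given in \cite{L}.
Restriction to $C(X)$ is an affine homeomorphism from the tracial state space $T(A_\af)$ of
$A_\af=C(X)\rtimes_\af\Z$ onto $T_\af$. It is onto because an invariant measure composed with the canonical
expectation is a trace. To see that it is injective, let $u$ be the canonical unitary, $\tau$ a trace and
$k\ne0$. If $f\ge0$ and the support of $f$ is disjoint from its image under $\af^k$, then
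$\tau(fu^k)=\tau(f^{1/2}u^kf^{1/2})=0$, and such $f$ span $C(X)$.

Also, by Kadison's duality, evaluation identifies a compact convex set $T$ with the state space of
$\Aff(T)$ (\cite{A}, Chapter II). So unital order isomorphisms $\Aff(T(A_\af))\to\Aff(T(A_\bt))$ correspond
to affine homeomorphisms $T_\bt\to T_\af$.
\end{NN}

We also need the Borel isomorphism theorem (\cite{K}, 13.6 and 15.6).

\begin{thm}\label{TBorel}
Any two uncountable Borel subsets of Polish spaces are Borel isomorphic.
\end{thm}

\section{Rohlin towers outside a small open set}

\begin{Lem}\label{Ltower}
Let $N\ge1$ and let $U\subset X$ be a nonempty open set with $\mu(U)\le 1/N^2$ for all $\mu\in T_\bt$.
Then there is a Borel set $B$ such that

{\rm (i)} $U,B,\bt(B),\dots,\bt^{N-1}(B)$ are pairwise disjoint, and

{\rm (ii)} $N\mu(B)\ge1-1/N$ for all $\mu\in T_\bt$.
\end{Lem}

\begin{proof}
The function $\ell(x)=\min\{k\ge0:\bt^k(x)\in U\}$ is Borel, and it is finite by minimality. Put
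$$
B=\{x\in X:\ell(x)\in\{N,2N,3N,\dots\}\}.
$$
For $0\le j<N$, the values of $\ell$ on $\bt^j(B)$ are positive and congruent to $-j$ modulo $N$. This
gives (i). If $x\notin\bigcup_{j=0}^{N-1}\bt^j(U)$, then $\ell(\bt^{-j}(x))=\ell(x)+j>0$ for $0\le j<N$.
One of these $N$ numbers is a multiple of $N$, so $x\in\bigcup_{j=0}^{N-1}\bt^j(B)$. Hence
$N\mu(B)\ge1-N\mu(U)$, which gives (ii).
\end{proof}

\begin{Lem}\label{Lconj}
Let $\pi$ be a permutation of a nonempty finite set $S\subset X$ and let $\ep>0$. Then there are an open
set $U\supset S$ and a Borel isomorphism $\gm:X\to X$ such that $\gm=\pi$ on $S$, $\gm={\rm id}$ on
$U\setminus S$, and
$$
\mu(\{x:\af\gm(x)\ne\gm\bt(x)\})<\ep,\qquad
\nu(\{x:\bt\gm^{-1}(x)\ne\gm^{-1}\af(x)\})<\ep
$$
for all $\mu\in T_\bt$ and $\nu\in T_\af$.
\end{Lem}

\begin{proof}
Fix $N\ge3$ with $3/N<\ep$, and put $\phi_k(x)=\max\{0,1-k\,\di(x,S)\}$. For $\mu$ in the compact set
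$T_\af\cup T_\bt$, the numbers $\mu(\phi_k)$ decrease to $\mu(S)=0$, and they do so uniformly by Dini's
theorem. So for some $k$ the open set $U=\{\phi_k>1/2\}$ satisfies $\mu(U)\le1/N^2$ for all these $\mu$.

With this $U$, Lemma \ref{Ltower} gives a base $B$ for $\bt$ and a base $G$ for $\af$. Each has positive
measure for an atomless measure, so each is uncountable. By \ref{TBorel} there is a Borel isomorphism
$\theta:B\to G$. Define $\gm$ on $U$ as in the statement, and put
$$
\gm=\af^j\theta\bt^{-j}\quad\text{on }\bt^j(B),\qquad 0\le j\le N-2.
$$
The unused parts of the domain and of the range are Borel sets containing $\bt^{N-1}(B)$ and
$\af^{N-1}(G)$, respectively. They are therefore uncountable, and \ref{TBorel} extends $\gm$ to a Borel
isomorphism of $X$.

We have $\af\gm=\gm\bt$ on $\bigcup_{j=0}^{N-3}\bt^j(B)$. For $\mu\in T_\bt$ this set has measure
$(N-2)\mu(B)\ge1-3/N>1-\ep$. Likewise $\bt\gm^{-1}=\gm^{-1}\af$ on $\bigcup_{j=0}^{N-3}\af^j(G)$, which has
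measure greater than $1-\ep$ for every $\nu\in T_\af$.
\end{proof}

\section{Partitions of unity}

\begin{Lem}\label{Lavg}
Let $h\in C(X,\R)$ satisfy $\mu(h)>0$ for all $\mu\in T_\bt$. Then
$\frac1k\sum_{l=0}^{k-1}h\circ\bt^l>0$ on $X$ for all large $k$.
\end{Lem}

\begin{proof}
Otherwise, for infinitely many $k$ there is a point $x_k$ such that
$\mu_k=\frac1k\sum_{l=0}^{k-1}\dt_{\bt^l(x_k)}$ satisfies $\mu_k(h)\le0$. Since
$\|\bt_*\mu_k-\mu_k\|\le2/k$, a limit point $\mu$ of these measures lies in $T_\bt$. But $\mu(h)\le0$,
a contradiction.
\end{proof}

\begin{Lem}\label{Lpart}
Let $b_1,\dots,b_m\in\Aff(T_\bt)$ be nonnegative with sum $1$, and let $\ep>0$. Then there is a partition
of unity $g_1,\dots,g_m$, with each $g_j>0$, such that
$$
\sum_{j=1}^m|\mu(g_j)-b_j(\mu)|<\ep\quad\text{for all }\mu\in T_\bt.
$$
\end{Lem}

\begin{proof}
By (\ref{eHB}), choose $h_j\in C(X,\R)$ with $b_j(\mu)<\mu(h_j)<b_j(\mu)+\ep/(2m)$ on $T_\bt$, and put
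$h=\sum_jh_j$. Lemma \ref{Lavg} applies to $h_1,\dots,h_m$ and to $h-1$. Averaging along orbits does not
change integrals against invariant measures, so we may assume that $h_j>0$ and $h>1$ on $X$. Put
$g_j=h_j/h$. Then $g_j\le h_j$, and
$$
\sum_j|\mu(g_j)-b_j(\mu)|\le\sum_j\mu(h_j-g_j)+\sum_j\bigl(\mu(h_j)-b_j(\mu)\bigr)=2(\mu(h)-1)<\ep
$$
for all $\mu\in T_\bt$.
\end{proof}

\section{Uniform approximate conjugacy in measure}

The next two definitions restate 5.1 and 5.2 of \cite{L}.

\begin{Def}\label{DF}
Let $F(X)$ be the set of finitely supported probability measures on $X$. For $T=T_\af$ or $T=T_\bt$, the
affine continuous maps $\Delta:T\to F(X)$ that we use have the form $\Delta(\mu)=\sum_ia_i(\mu)\dt_{x_i}$,
with finitely many fixed points $x_i\in X$ and positive functions $a_i\in\Aff(T)$ whose sum is $1$.
\end{Def}

\begin{Def}\label{Dapp}
The homeomorphisms $\af$ and $\bt$ are {\it approximately conjugate uniformly in measure} if there are Borel
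isomorphisms $\gm_n:X\to X$ and open sets $O_n\subset X$ with the following properties.

(1) For every $\sigma>0$, the $\mu$-measures of
$$
\{x:\di(\gm_n^{-1}\af\gm_n(x),\bt(x))\ge\sigma\},\qquad
\{x:\di(\af\gm_n(x),\gm_n\bt(x))\ge\sigma\}
$$
tend to $0$ uniformly for $\mu\in T_\bt$, and the $\nu$-measures of
$$
\{x:\di(\gm_n\bt\gm_n^{-1}(x),\af(x))\ge\sigma\},\qquad
\{x:\di(\bt\gm_n^{-1}(x),\gm_n^{-1}\af(x))\ge\sigma\}
$$
tend to $0$ uniformly for $\nu\in T_\af$.

(2) Both $O_n$ and $\gm_n(O_n)$ are open and $1/n$-dense in $X$. The map $\gm_n$ is continuous on the first
of these sets, and $\gm_n^{-1}$ on the second.

(3) There are an affine homeomorphism $r:T_\bt\to T_\af$ and affine continuous maps
$\Delta_n:T_\bt\to F(X)$ and $\tilde\Delta_n:T_\af\to F(X)$ such that, for every $f\in C(X)$,
\begin{align}
\Delta_n(\mu)(f)&\to\mu(f), & \Delta_n(\mu)(f\circ\gm_n)&\to r(\mu)(f),\label{eD1}\\
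\tilde\Delta_n(\nu)(f)&\to\nu(f), & \tilde\Delta_n(\nu)(f\circ\gm_n^{-1})&\to r^{-1}(\nu)(f),\label{eD2}
\end{align}
uniformly for $\mu\in T_\bt$ and $\nu\in T_\af$.
\end{Def}

\begin{thm}\label{MT}
For any two minimal homeomorphisms $\af$ and $\bt$ of an infinite compact metric space $X$, the following
conditions are equivalent:

{\rm (a)} $\Aff(T(A_\af))$ and $\Aff(T(A_\bt))$ are unitally order isomorphic;

{\rm (b)} $T_\af$ and $T_\bt$ are affinely homeomorphic;

{\rm (c)} $\af$ and $\bt$ are approximately conjugate uniformly in measure.

\noindent Moreover, every affine homeomorphism $r:T_\bt\to T_\af$ can serve as the map $r$ in
{\rm \ref{Dapp}\,(3)}.
\end{thm}

\begin{proof}
Conditions (a) and (b) are equivalent by \ref{P2}\,(4), and (c) contains (b) by definition. So let
$r:T_\bt\to T_\af$ be an affine homeomorphism, and fix $n$.

Choose a partition of unity $f_1,\dots,f_m$ such that each $V_i=\{f_i>0\}$ is nonempty and has diameter
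less than $1/n$. Lemma \ref{Lpart}, with $b_j(\mu)=r(\mu)(f_j)$, gives a strictly positive partition of
unity $g_1,\dots,g_m$ such that
\begin{equation}\label{eg}
\sum_j|\mu(g_j)-r(\mu)(f_j)|<1/n\quad\text{for all }\mu\in T_\bt.
\end{equation}
Nonempty open sets are infinite, so we can choose $m^2$ distinct points
$$
x_{ij}\in V_i,\qquad 1\le i,j\le m.
$$
Let $U$ and $\gm_n$ be given by Lemma \ref{Lconj} for $S=\{x_{ij}\}$, $\pi(x_{ij})=x_{ji}$ and $\ep=1/n$.
Define
$$
O_n=U\setminus S,\qquad
\Delta_n(\mu)=\sum_{i,j}\mu(f_ig_j)\,\dt_{x_{ij}},\qquad
\tilde\Delta_n(\nu)=(\gm_n)_*\Delta_n(r^{-1}(\nu)).
$$
Both $\Delta_n$ and $\tilde\Delta_n$ have the form described in \ref{DF}. We check the three conditions of
\ref{Dapp}.

(1) Each of the four sets lies in the corresponding exceptional set of Lemma \ref{Lconj}, so its measure is
less than $1/n$.

(2) The set $O_n$ is open and $\gm_n$ is the identity on it. It meets every $V_i$, because $U\cap V_i$ is
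nonempty and open, hence infinite. So it is $1/n$-dense.

(3) Let $f\in C(X)$ and put $\omega_n=\sup\{|f(x)-f(y)|:\di(x,y)<1/n\}$, so that $\omega_n\to0$. Since
$x_{ij}\in V_i$ and $\sum_{i,j}f_ig_j=1$,
$$
|\Delta_n(\mu)(f)-\mu(f)|=\Bigl|\sum_{i,j}\mu\bigl((f(x_{ij})-f)f_ig_j\bigr)\Bigr|\le\omega_n.
$$
Since $\gm_n(x_{ij})=x_{ji}$ and $\sum_i\mu(f_ig_j)=\mu(g_j)$,
\begin{align*}
\Delta_n(\mu)(f\circ\gm_n)-r(\mu)(f)
={}&\sum_{i,j}\mu(f_ig_j)\bigl(f(x_{ji})-f(x_{jj})\bigr)\\
&+\sum_j\bigl(\mu(g_j)-r(\mu)(f_j)\bigr)f(x_{jj})\\
&+\sum_jr(\mu)\bigl((f(x_{jj})-f)f_j\bigr).
\end{align*}
The first and third sums have modulus at most $\omega_n$, because $x_{ji},x_{jj}\in V_j$. The second has
modulus at most $\|f\|/n$, by (\ref{eg}). These bounds do not depend on $\mu$, so (\ref{eD1}) holds.
Finally, (\ref{eD2}) is (\ref{eD1}) for $\mu=r^{-1}(\nu)$, with the two limits listed in the other order.
\end{proof}

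\section{Concluding remarks}

({\bf 1})\ \ Corollary 6.1 of \cite{L} follows from the same construction.

\begin{Cor}\label{CCantor}
If $X$ is the Cantor set, the maps $\gm_n$ in Theorem \ref{MT} can be taken to be homeomorphisms.
\end{Cor}

\begin{proof}
Any two nonempty clopen subsets of $X$ are homeomorphic, by a map that sends a prescribed point to a
prescribed point. In the proof of \ref{Lconj}, shrink $U$ to a disjoint union of clopen neighborhoods $U_s$
of the points $s\in S$. Let $\gm$ map $U_s$ homeomorphically onto $U_{\pi(s)}$ with $\gm(s)=\pi(s)$. The
function $\ell$ in \ref{Ltower} is now locally constant, so $B$ and $G$ are clopen. Both uses of
\ref{TBorel} can therefore be replaced by homeomorphisms of nonempty clopen sets. The values of $\gm$ on
$U\setminus S$ were needed only for \ref{Dapp}\,(2), which now holds with $O_n=X$.
\end{proof}

\noindent({\bf 2})\ \ The purpose of \ref{Dapp}\,(3), as explained in Remark 5.3 of \cite{L}, is that the
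maps $\gm_n$ should nearly preserve measures. The condition itself tests $\gm_n$ only on finitely supported
measures, so one may ask whether $\gm_n$ can also carry $\mu$ itself close to $r(\mu)$. This goes beyond the
theorem of \cite{L}, but it needs only a good choice of the map $\theta$ in \ref{Lconj}, which was arbitrary
so far.

We use Birkhoff's ergodic theorem and two more standard results. The first is the ergodic decomposition
(\cite{P}): the ergodic measures are the extreme points of $T_\bt$, they form a Borel set ${\cal E}$, and
every $\mu\in T_\bt$ equals $\int_{\cal E}e\,dP(e)$ for some probability measure $P$. The second is the
Lusin--Souslin theorem (\cite{K}, 15.2): an injective Borel map between standard Borel spaces is a Borel
isomorphism onto a Borel set.

\begin{Prop}\label{PTV}
For every affine homeomorphism $r:T_\bt\to T_\af$, the Borel isomorphisms $\gm_n$ in Theorem \ref{MT} can be
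chosen so that, in addition,
$$
|r(\mu)(\gm_n(E))-\mu(E)|<1/n
$$
for all $\mu\in T_\bt$ and all Borel sets $E\subset X$.
\end{Prop}

\begin{proof}
Let $N$, $B$ and $G$ be as in the proof of \ref{Lconj}, with $\ep=1/n$. Note that $r$ maps ${\cal E}$ onto
the set of ergodic measures of $\af$. For $e\in{\cal E}$, let $e_B$ and $r(e)_G$ be the normalized
restrictions of $e$ to $B$ and of $r(e)$ to $G$. We first arrange that $\theta_*e_B=r(e)_G$ for every $e$,
by the usual method of distribution functions.

Let $Y$ be the Borel set of those $x\in B$ for which $\frac1k\sum_{l=0}^{k-1}\dt_{\bt^l(x)}$ converges to a
measure $e_x\in{\cal E}$. The map $x\mapsto e_x$ is Borel. By Birkhoff's theorem, $e_B$-almost every $x$
lies in $Y$ and has $e_x=e$. Fix a Borel isomorphism $t:X\to\R$ and put $D_e(s)=e_B(\{t\le s\})$. This is
Borel in $e$, and it is continuous in $s$ because $e$ is atomless. Hence
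$$
\Phi:Y\to{\cal E}\times[0,1],\qquad \Phi(x)=\bigl(e_x,D_{e_x}(t(x))\bigr),
$$
is Borel, and $\Phi_*e_B=\dt_e\times\lambda$, where $\lambda$ is Lebesgue measure. Remove from $Y$ the
points $x$ with $D_{e_x}(q)=D_{e_x}(t(x))$ for some rational $q<t(x)$. They form a Borel set that is null
for each $e_B$, since the countable set $D_e({\mathbb Q})$ is $\lambda$-null. On what remains, $\Phi$ is
injective.

The same construction for $\af$, followed by $r^{-1}$ in the first coordinate, gives an injective Borel map
$\Psi$ from a Borel subset of $G$ into ${\cal E}\times[0,1]$ with $\Psi_*r(e)_G=\dt_e\times\lambda$. The
intersection $W$ of the two ranges is Borel and has full measure for every $\dt_e\times\lambda$. Replace $B$
by $\Phi^{-1}(W)$ and $G$ by $\Psi^{-1}(W)$. By the ergodic decomposition, the conclusions of \ref{Ltower}
still hold. Now $\theta=\Psi^{-1}\Phi$ is a Borel isomorphism $B\to G$ with $\theta_*e_B=r(e)_G$, and we
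construct $\gm=\gm_n$ from it as in \ref{Lconj}.

For $e\in{\cal E}$, consider the probability measure $\kappa=\frac1{N-1}\sum_{j=0}^{N-2}\bt^j_*e_B$. Then
$\gm_*\kappa=\frac1{N-1}\sum_{j=0}^{N-2}\af^j_*r(e)_G$. By \ref{Ltower},
$$
e\ge(1-2/N)\kappa\qquad\text{and}\qquad r(e)\ge(1-2/N)\gm_*\kappa.
$$
So $e(E)$ and $r(e)(\gm(E))$ both lie between $(1-2/N)\kappa(E)$ and $(1-2/N)\kappa(E)+2/N$, and they differ
by at most $2/N<1/n$. Finally, if $\mu=\int e\,dP(e)$, then $r(\mu)=\int r(e)\,dP(e)$, because $r$ is
continuous and affine. Integrating the estimate completes the proof.
\end{proof}

\end{document}
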